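\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Besov}{\dot{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}_{p_1,\ldots,p_n}}

\title[Higher order perturbation estimates through sampling]{Higher order perturbation estimates in quasi-Banach Schatten spaces through sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 1$ and $0<p_1,\ldots,p_n<\infty$, and suppose that $p:=(\sum_j p_j^{-1})^{-1}\leq 1$. We give a short proof that the multilinear Schur multiplier of the $n$-th divided difference of $f\in C^n(\R)$ satisfies
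\[
\Vert T_{f^{[n]}}: S_{p_1}\times\ldots\times S_{p_n}\rightarrow S_p\Vert\leq C\Big(\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^{n-1+\frac1p}_{\frac{p}{1-p},p}}\Big).
\]
Caspers and Huisman obtained this estimate with wavelets, under further restrictions on $p_1,\ldots,p_n$. Our proof needs no such restrictions. It rests on a sampling formula that writes the divided difference of a band-limited function as a series of elementary tensors.
\end{abstract}

\maketitle

\section{Introduction}

Divided differences have been a basic tool of perturbation theory since the work of Daletskii, S.G. Krein, Birman and Solomyak. The Schur multiplier $T_{f^{[1]}}$ with symbol
\[
f^{[1]}(s,t)=\frac{f(s)-f(t)}{s-t}
\]
controls the differences $f(A)-f(B)$ for self-adjoint operators $A$ and $B$. Its $n$-linear counterpart $T_{f^{[n]}}$ controls higher derivatives and Taylor remainders of the functional calculus. We refer to \cite{ST} for this theory and its history.

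The question is how regular $f$ has to be for these maps to be bounded on Schatten classes. If the target is $S_p$ with $1<p<\infty$, a bounded $n$-th derivative is enough. This is due to Potapov and Sukochev \cite{PS} for $n=1$, and to Potapov, Skripka and Sukochev \cite{PSS} in general. At $p=1$ more regularity is needed, and Peller showed that the additional condition $f\in\Besov^n_{\infty,1}$ suffices, see \cite{Peller90} for $n=1$ and \cite{Peller06} for higher orders.

Peller's proofs use operator valued integrals, which are not available in the quasi-Banach range $0<p<1$. In this range the linear problem was treated on the circle by Peller \cite{Peller87}. On the line it was treated by McDonald and Sukochev \cite{MS}, who replaced the Littlewood--Paley decomposition by wavelets and arrived at the class $\Besov^{1/p}_{p^\sharp,p}$, where $p^\sharp=\frac{p}{1-p}$. Caspers and Huisman \cite[Theorem 1.1]{CH} then proved a multilinear version. Writing $(p_1;\ldots;p_n)=(\sum_j p_j^{-1})^{-1}$, they assume that
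\begin{equation}\label{Eqn=CHRange}
1\leq p_1,\ldots,p_n<\infty,\qquad (p_1;\ldots;p_{n-1})\geq 1,\qquad (p_2;\ldots;p_n)\geq 1.
\end{equation}
Their proof expands $f$ in Daubechies wavelets and splits each symbol into parts near to and far from the diagonal. The first part is transferred to the circle by the Cayley transform. The second is handled by an induction on $n$ that relies on the estimates of \cite{PS,PSS,MS}.

\vspace{0.3cm}

We give a direct proof of their theorem, in which \eqref{Eqn=CHRange} plays no role.

\begin{theorem}\label{Thm=Main}
Let $n\geq 1$ and $0<p_1,\ldots,p_n<\infty$, and suppose that $p:=(p_1;\ldots;p_n)\leq 1$. There is a constant $C>0$ such that all $f\in C^n(\R)\cap\Besov^{n-1+\frac1p}_{p^\sharp,p}$ with $\Vert f^{(n)}\Vert_\infty<\infty$ satisfy
\[
\Vert T_{f^{[n]}}: S_{p_1}\times\ldots\times S_{p_n}\rightarrow S_p\Vert\leq C\Big(\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^{n-1+\frac1p}_{p^\sharp,p}}\Big).
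\]
\end{theorem}

This contains \cite[Theorem 1.1]{CH}, and it supplies the estimate asked for in \cite[Question 5.1]{CH} whenever $p\leq 1$. (For $p>1$ no Besov term is needed, by \cite{PSS}.) The case $n=1$ is the multiplier estimate of McDonald and Sukochev for $C^1$ functions.

The proof has two steps. First, if $g$ is band-limited, then $T_{g^{[n]}}(x_1,\ldots,x_n)$ is, after rescaling and up to constants, a sum of two series of the form
\[
\sum_{k\in\Z} g(k)\, D_kx_1D_k\cdots x_nD_k,
\]
where the $D_k$ are multiplication operators with $\sum_k|D_k|^2\leq 1$. Second, the $S_p$ quasi-norms of the products $D_kx_1D_k\cdots x_nD_k$ are summable in $k$. Since $\frac1p=\frac1{p^\sharp}+1$, H\"older's inequality leaves the $\ell^{p^\sharp}$ quasi-norm of the samples $g(k)$, and summing over the Littlewood--Paley pieces of $f$ gives the theorem. We use no wavelets, no induction and no earlier estimate for Schur multipliers. The only imported facts are the classical ones stated in Section \ref{Sect=Preliminaries}.

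The closest model for this argument is the estimate of Aleksandrov and Peller \cite[Lemma 4.1]{AP} for Hankel--Schur multipliers of $S_p$ with polynomial symbol. From there we take the idea of decomposing a symbol exactly over a grid and then averaging over translates of the grid. That idea goes back to Peller's work on Hankel operators, see \cite[Chapter 6, \S 3]{PellerBook}. Fourier representations of divided differences of Littlewood--Paley pieces are the basis of \cite{Peller90,Peller06}, and a different sampling expansion of first order divided differences appears in \cite{APPS}. Our treatment of the polynomial part of $f$ is the standard one, as in \cite{MS,CH}. What we add is the formula of Lemma \ref{Lem=Sampling} and its combination with the multilinear bound of Proposition \ref{Prop=Products}.

\vspace{0.3cm}

\noindent{\bf Contents.} Section \ref{Sect=Preliminaries} fixes notation. Section \ref{Sect=Core} carries out the two steps above, and Section \ref{Sect=Main} deduces Theorem \ref{Thm=Main}. Section \ref{Sect=Discussion} shows that in the range \eqref{Eqn=CHRange}, with one exception, the same argument allows the weaker condition $f\in\Besov^n_{\infty,p}$.

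\section{Preliminaries}\label{Sect=Preliminaries}

\subsection{General notation}
Throughout, $n$, $p_1,\ldots,p_n$ and $p\leq 1$ are as in Theorem \ref{Thm=Main}, and $p^\sharp\in(0,\infty]$ is defined by $\frac1p=\frac1{p^\sharp}+1$. Functions may be complex valued. The \emph{spectrum} of a tempered distribution is the support of its Fourier transform, normalised so that $t\mapsto e^{i\xi t}$ has spectrum $\{\xi\}$. We write $\preceq$ for an inequality up to a constant depending only on $n$ and the exponents involved.

\subsection{Homogeneous Besov spaces}
Fix a smooth function $\phi$ with compact support in $[-2,2]\setminus\{0\}$ such that $\sum_{m\in\Z}\phi(2^{-m}\xi)=1$ for $\xi\neq0$. Let $\Delta_m$ be the Fourier multiplier with symbol $\phi(2^{-m}\,\cdot\,)$. A tempered distribution $f$ lies in $\Besov^s_{r,q}$ if
\[
\Vert f\Vert_{\Besov^s_{r,q}}:=\big\Vert\{2^{ms}\Vert\Delta_mf\Vert_r\}_{m\in\Z}\big\Vert_{\ell^q}<\infty.
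\]
We need Bernstein's inequality \cite[Sections 1.3.2 and 1.4.1]{Triebel}. Let $0<r\leq\infty$, and let $g\in L^r(\R)$ be a tempered distribution with spectrum in $[-\lambda,\lambda]$. Then $g$ is smooth and
\begin{equation}\label{Eqn=Bernstein}
\Vert g^{(l)}\Vert_\infty\leq C_{l,r}\,\lambda^{l+\frac1r}\Vert g\Vert_r,\qquad l=0,1,2,\ldots.
\end{equation}

\subsection{Divided differences}
The $n$-th divided difference of $f\in C^n(\R)$ is given by the Hermite--Genocchi formula \cite[Chapter 4, \S 7]{DL},
\begin{equation}\label{Eqn=HG}
f^{[n]}(t_0,\ldots,t_n)=\int_{\Sigma}f^{(n)}(s_0t_0+\ldots+s_nt_n)\,ds_1\ldots ds_n.
\end{equation}
Here $\Sigma=\{s_0,\ldots,s_n\geq0,\ s_0+\ldots+s_n=1\}$, which has measure $1/n!$.

\subsection{Schatten classes}
For $0<q<\infty$ let $S_q$ be the space of operators $x$ on $L^2(\R)$ with $\Vert x\Vert_q=\Tr(|x|^q)^{1/q}<\infty$, and let $\Vert x\Vert_\infty$ be the operator norm. These spaces are complete. H\"older's inequality $\Vert xy\Vert_{(q;r)}\leq\Vert x\Vert_q\Vert y\Vert_r$ holds for $0<q,r\leq\infty$, and $\Vert x+y\Vert_p^p\leq\Vert x\Vert_p^p+\Vert y\Vert_p^p$ because $p\leq1$, see \cite[Section 4]{FK}.

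We also use the Lieb--Thirring inequality \cite{LT,Araki}, which says that $\Tr\big((BA^2B)^s\big)\leq\Tr(B^sA^{2s}B^s)$ for bounded operators $A,B\geq0$ and $s\geq1$. Taking $A=a^\theta$, $B=b^\theta$ and $s=1/\theta$, it reads
\begin{equation}\label{Eqn=LT}
\Vert a^\theta b^\theta\Vert_{2/\theta}\leq\Vert ab\Vert_2^\theta,\qquad a,b\geq0,\quad 0<\theta\leq1.
\end{equation}

\subsection{Schur multipliers}
We identify $x\in S_2$ with its integral kernel $x(s,t)$, and a bounded function on $\R$ with the corresponding multiplication operator. For a bounded measurable function $\psi$ on $\R^{n+1}$ and $x_1,\ldots,x_n\in S_2$, let $T_\psi(x_1,\ldots,x_n)\in S_2$ have kernel
\[
(t_0,t_n)\mapsto\int_{\R^{n-1}}\psi(t_0,\ldots,t_n)\,x_1(t_0,t_1)\cdots x_n(t_{n-1},t_n)\,dt_1\ldots dt_{n-1}.
\]
If $\psi(t_0,\ldots,t_n)=a_0(t_0)\cdots a_n(t_n)$, this is the operator $a_0x_1a_1\cdots x_na_n$. (In \cite{CH} kernels are transposed, which does not affect singular values.) Let $\Vert\psi\Vert_{\mm}$ be the least constant $C$ with
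\[
\Vert T_\psi(x_1,\ldots,x_n)\Vert_p\leq C\prod_{j=1}^n\Vert x_j\Vert_{p_j},\qquad x_j\in S_{p_j}\cap S_2.
\]
When it is finite, $T_\psi$ extends by density to a map $S_{p_1}\times\ldots\times S_{p_n}\rightarrow S_p$ with this bound.

If $\psi=\sum_k\psi_k$ pointwise and $\sum_k|\psi_k|$ is bounded, then
\begin{equation}\label{Eqn=Series}
\Vert T_\psi(x_1,\ldots,x_n)\Vert_p^p\leq\sum_k\Vert T_{\psi_k}(x_1,\ldots,x_n)\Vert_p^p,\qquad x_j\in S_2.
\end{equation}
Indeed, $\sum_kT_{\psi_k}(x_1,\ldots,x_n)$ converges to $T_\psi(x_1,\ldots,x_n)$ in $S_2$, by dominated convergence of the kernels. If the right hand side of \eqref{Eqn=Series} is finite, the series also converges in $S_p\subseteq S_2$, and the $p$-triangle inequality applies.

\section{Sampling estimates}\label{Sect=Core}

In this section we estimate $\Vert g^{[n]}\Vert_{\mm}$ for a band-limited function $g$.

\subsection{The sampling formula}
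Put
\[
\sigma=\frac{\pi}{n+1},\qquad u_t(\xi)=e^{it\xi}\chi_{[0,\sigma]}(\xi),\qquad d(t)=\frac1{2\pi}\int_0^\sigma e^{it\xi}\,d\xi.
\]
The Fourier coefficients of $u_t$ on $[-\pi,\pi]$ are the numbers $d(t-k)$, so Parseval's identity gives
\begin{equation}\label{Eqn=Parseval}
\sum_{k\in\Z}|d(t-k)|^2=\frac{\sigma}{2\pi}\leq1,\qquad t\in\R.
\end{equation}
As $n\geq1$, Cauchy--Schwarz then shows that $\sum_k\prod_{j=0}^n|d(t_j-k)|\leq1$ for all real $t_0,\ldots,t_n$.

\begin{lemma}\label{Lem=Sampling}
Let $g\in L^\infty(\R)$ have spectrum in $(-\sigma,\sigma)$. For all $t_0,\ldots,t_n\in\R$,
\begin{equation}\label{Eqn=Sampling}
g^{[n]}(t_0,\ldots,t_n)=\sum_{k\in\Z}g(k)\cdot 2\operatorname{Re}\Big((2\pi i)^n\prod_{j=0}^nd(t_j-k)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0,\ldots,t_n$, and write the right hand side as $\sum_kg(k)c_k$, so that $\sum_k|c_k|<\infty$. The convolution $K=i^n\,u_{t_0}*\cdots*u_{t_n}$ on $\R$ is continuous and supported in $[0,\pi]$. Its Fourier coefficients on $[-\pi,\pi]$ are $(2\pi i)^n\prod_jd(t_j-k)$. The continuous function $K(\xi)+\overline{K(-\xi)}$ therefore has Fourier coefficients $c_k$, and
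\[
K(\xi)+\overline{K(-\xi)}=\sum_{k\in\Z}c_ke^{ik\xi},\qquad|\xi|\leq\pi.
\]
Let $e_\xi(t)=e^{i\xi t}$. For $0\leq\xi\leq\sigma$ we have $K(-\xi)=0$. Moreover, nonnegative numbers with sum $\xi$ automatically lie in $[0,\sigma]$, so by \eqref{Eqn=HG},
\[
K(\xi)=(i\xi)^n\int_\Sigma e^{i\xi(s_0t_0+\ldots+s_nt_n)}\,ds_1\ldots ds_n=e_\xi^{[n]}(t_0,\ldots,t_n).
\]
This proves \eqref{Eqn=Sampling} for $g=e_\xi$ with $0\leq\xi\leq\sigma$, and by conjugation for $|\xi|\leq\sigma$. By Fourier inversion, \eqref{Eqn=Sampling} holds for all Schwartz functions with spectrum in $[-\sigma,\sigma]$.

For general $g$, take a Schwartz function $\eta$ with compact spectrum and $\eta(0)=1$. All derivatives of $g$ are bounded by \eqref{Eqn=Bernstein}, so the previous case applies to $g(t)\eta(\varepsilon t)$ for small $\varepsilon>0$. Now let $\varepsilon\to0$, using \eqref{Eqn=HG} on the left and dominated convergence on the right.
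\end{proof}

\subsection{Weighted products}
The following lemma plays the role of the block diagonal projections in \cite{CH}. It remains valid for $q<1$.

\begin{lemma}\label{Lem=Weights}
Let $0<q<\infty$ and $0<\theta\leq\min(1,1/q)$. Let $w_k$, $k\in\Z$, be positive operators with $\sum_kw_k^2\leq1$. Then
\[
\big\Vert\{\Vert w_k^\theta xw_k^\theta\Vert_q\}_{k\in\Z}\big\Vert_{\ell^{1/\theta}}\leq\Vert x\Vert_q,\qquad x\in S_q.
\]
\end{lemma}

\begin{proof}
Assume that $\Vert x\Vert_q=1$, and let $x=u|x|$ be the polar decomposition. Then $x=a^\theta yb^\theta$, where
\[
a=|x^*|^{q/2},\qquad y=u|x|^{1-q\theta},\qquad b=|x|^{q/2}.
\]
We have $\Vert a\Vert_2=\Vert b\Vert_2=1$, and $\Vert y\Vert_r=1$ for $\frac1r=\frac1q-\theta$. By H\"older's inequality and \eqref{Eqn=LT},
\[
\Vert w_k^\theta xw_k^\theta\Vert_q\leq\Vert w_k^\theta a^\theta\Vert_{2/\theta}\Vert b^\theta w_k^\theta\Vert_{2/\theta}\leq\big(\Vert w_ka\Vert_2\Vert w_kb\Vert_2\big)^\theta.
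\]
Since $\sum_k\Vert w_ka\Vert_2^2\leq1$ and $\sum_k\Vert w_kb\Vert_2^2\leq1$, Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proposition}\label{Prop=Products}
Let $D_k\in L^\infty(\R)$, $k\in\Z$, satisfy $\sum_k|D_k|^2\leq1$. For $x_j\in S_{p_j}$,
\[
\sum_{k\in\Z}\Vert D_kx_1D_k\cdots x_nD_k\Vert_p\leq\prod_{j=1}^n\Vert x_j\Vert_{p_j}.
\]
\end{proposition}

\begin{proof}
Put $w_k=|D_k|$, $\theta_j=p/p_j$ for $1\leq j\leq n$, and $\theta_0=\theta_{n+1}=0$. Then $\sum_j\theta_j=1$, and $\theta_j\leq\min(1,1/p_j)$ for $1\leq j\leq n$ because $p\leq1$. Since $w_k\leq1$ and $\theta_j+\theta_{j+1}\leq1$, for each $0\leq j\leq n$ we can write
\[
D_k=w_k^{\theta_j}\,v_{j,k}\,w_k^{\theta_{j+1}}\qquad\text{with }\Vert v_{j,k}\Vert_\infty\leq1.
\]
Substituting this for the $n+1$ occurrences of $D_k$ and applying H\"older's inequality gives
\begin{equation}\label{Eqn=Split}
\Vert D_kx_1D_k\cdots x_nD_k\Vert_p\leq\prod_{j=1}^n\Vert w_k^{\theta_j}x_jw_k^{\theta_j}\Vert_{p_j}.
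\end{equation}
Sum over $k$, and use H\"older's inequality with exponents $1/\theta_1,\ldots,1/\theta_n$ and Lemma \ref{Lem=Weights}.
\end{proof}

\subsection{The band-limited estimate}
We now combine the two steps.

\begin{theorem}\label{Thm=Band}
If $g\in L^{p^\sharp}(\R)$ has spectrum in $[-\lambda,\lambda]$, where $\lambda>0$, then
\[
\Vert g^{[n]}\Vert_{\mm}\preceq\lambda^{n-1+\frac1p}\Vert g\Vert_{p^\sharp}.
\]
\end{theorem}

\begin{proof}
Put $r=p^\sharp$ and $h=\sigma/(2\lambda)$. There is $s\in[0,h]$ for which the samples $\alpha_k=g(s+hk)$ satisfy
\[
\Vert\alpha\Vert_{\ell^r}\leq h^{-1/r}\Vert g\Vert_r.
\]
This is clear for $r=\infty$, and otherwise follows from $\int_0^h\sum_k|g(s+hk)|^r\,ds=\Vert g\Vert_r^r$.

The function $t\mapsto g(s+ht)$ is bounded by \eqref{Eqn=Bernstein} and has spectrum in $(-\sigma,\sigma)$. With $D_k(t)=d(\frac{t-s}{h}-k)$, Lemma \ref{Lem=Sampling} yields
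\[
g^{[n]}(t_0,\ldots,t_n)=\Big(\frac{2\pi}{h}\Big)^n\sum_{k\in\Z}\alpha_k\Big(i^n\prod_{j=0}^nD_k(t_j)+(-i)^n\prod_{j=0}^n\overline{D_k(t_j)}\Big).
\]
By \eqref{Eqn=Parseval}, Proposition \ref{Prop=Products} applies to both $\{D_k\}_k$ and $\{D_k^*\}_k$. Let $x_j\in S_{p_j}\cap S_2$ with $\Vert x_j\Vert_{p_j}\leq1$. Then \eqref{Eqn=Series} and H\"older's inequality for $\frac1p=\frac1r+1$ give
\begin{equation}\label{Eqn=Band}
\begin{split}
\Vert T_{g^{[n]}}(x_1,\ldots,x_n)\Vert_p^p
&\leq\Big(\frac{2\pi}{h}\Big)^{np}\sum_{k\in\Z}|\alpha_k|^p\big(\Vert D_kx_1\cdots x_nD_k\Vert_p^p+\Vert D_k^*x_1\cdots x_nD_k^*\Vert_p^p\big)\\
&\leq2\Big(\frac{2\pi}{h}\Big)^{np}\Vert\alpha\Vert_{\ell^r}^p.
\end{split}
\end{equation}
Hence $\Vert g^{[n]}\Vert_{\mm}\preceq h^{-n-1/r}\Vert g\Vert_r$, which is the assertion.
\end{proof}

\section{Littlewood--Paley decomposition and main result}\label{Sect=Main}

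\begin{proof}[Proof of Theorem \ref{Thm=Main}]
Put $r=p^\sharp$, so that $n+\frac1r=n-1+\frac1p$. The function $f_m=\Delta_mf$ has spectrum in $[-2^{m+1},2^{m+1}]$. By \eqref{Eqn=Bernstein}, and since $p\leq1$,
\[
\sum_{m\in\Z}\Vert f_m^{(n)}\Vert_\infty\preceq\sum_{m\in\Z}2^{m(n+\frac1r)}\Vert f_m\Vert_r\leq\Vert f\Vert_{\Besov^{n+1/r}_{r,p}}.
\]
Thus $f^{(n)}-\sum_mf_m^{(n)}$ is a bounded function with spectrum in $\{0\}$. It is therefore a constant $c$, and
\[
|c|\preceq\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^{n+1/r}_{r,p}}.
\]
By \eqref{Eqn=HG} we get $f^{[n]}=c/n!+\sum_mf_m^{[n]}$, with $\sum_m\Vert f_m^{[n]}\Vert_\infty<\infty$. The multiplier with symbol $1$ is the product map, which is contractive by H\"older's inequality. So \eqref{Eqn=Series} and Theorem \ref{Thm=Band} give
\[
\Vert f^{[n]}\Vert_{\mm}^p\preceq|c|^p+\sum_{m\in\Z}\big(2^{m(n+\frac1r)}\Vert f_m\Vert_r\big)^p=|c|^p+\Vert f\Vert^p_{\Besov^{n+1/r}_{r,p}}.\qedhere
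\]
\end{proof}

\section{Discussion}\label{Sect=Discussion}

So far we have used only the square summability \eqref{Eqn=Parseval} of the translates of $d$. In fact $|d(t)|\preceq(1+|t|)^{-1}$, and this extra decay often allows a larger Besov space.

\begin{proposition}\label{Prop=Better}
Suppose in addition that $p_1,\ldots,p_n\geq1$ and that no two consecutive $p_j$ equal $1$. Then all $f\in C^n(\R)\cap\Besov^n_{\infty,p}$ with $\Vert f^{(n)}\Vert_\infty<\infty$ satisfy
\[
\Vert f^{[n]}\Vert_{\mm}\preceq\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^n_{\infty,p}}.
\]
\end{proposition}

\begin{proof}
This time put $\theta_j=1/p_j$ for $1\leq j\leq n$, and $\theta_0=\theta_{n+1}=0$. Choose $\gamma>1$ with $\gamma(\theta_j+\theta_{j+1})\leq2$ for all $j$, and $M\geq1$ with $\sum_k|d(t-k)|^\gamma\leq M$ for all $t$. For $D_k$ as in the proof of Theorem \ref{Thm=Band}, let $w_k=M^{-1/2}|D_k|^{\gamma/2}$. Then $\sum_kw_k^2\leq1$ and $|D_k|\leq Mw_k^{\theta_j+\theta_{j+1}}$, so \eqref{Eqn=Split} holds with an extra factor $M^{n+1}$.

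Since $\sum_j\theta_j=1/p$, Lemma \ref{Lem=Weights} and H\"older's inequality now give
\[
\sum_{k\in\Z}\Vert D_kx_1D_k\cdots x_nD_k\Vert_p^p\preceq\prod_{j=1}^n\Vert x_j\Vert_{p_j}^p,
\]
and likewise for $D_k^*$. The first line of \eqref{Eqn=Band} then shows that $\Vert g^{[n]}\Vert_{\mm}\preceq\lambda^n\Vert g\Vert_\infty$ for bounded $g$ with spectrum in $[-\lambda,\lambda]$. The argument of Section \ref{Sect=Main} with $r=\infty$ concludes the proof.
\end{proof}

By \eqref{Eqn=Bernstein} we have $\Besov^{n-1+1/p}_{p^\sharp,p}\subseteq\Besov^n_{\infty,p}$. For $p<1$ the inclusion is strict, as only the second space contains $\sin(\pi t)$. Proposition \ref{Prop=Better} covers all exponents in \eqref{Eqn=CHRange} with $p\leq1$, except for $n=2$ and $p_1=p_2=1$.

\begin{remark}
In this exceptional case the conclusion of Proposition \ref{Prop=Better} is false. The example is in the spirit of the periodic counterexamples in \cite[Section 3]{MS}. Let $f(t)=\sin(\pi t)$. For integers $j,k\geq1$ we have $f^{[2]}(j,0,k)=\delta_{j,k}(-1)^k\pi/k$. For $0<\varepsilon<1$ put
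\[
\xi_k=\varepsilon^{-1/2}\chi_{[k,k+\varepsilon]},\qquad v=\sum_{k=1}^Nk^{-1/2}\xi_k,\qquad L_N=\sum_{k=1}^N\frac1k.
\]
The operator $x$ with kernel $v(s)\xi_0(t)$ satisfies $\Vert x\Vert_1\Vert x^*\Vert_1=L_N$. As $\varepsilon\to0$, the matrix of $T_{f^{[2]}}(x,x^*)$ with respect to the orthonormal vectors $\xi_1,\ldots,\xi_N$ tends to the diagonal matrix with entries $(-1)^k\pi/k^2$. This matrix has $S_{1/2}$ quasi-norm $\pi L_N^2$. Hence $\Vert f^{[2]}\Vert_{\mathfrak{m}_{1,1}}\geq\pi L_N$ for every $N$, so the multiplier is unbounded.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A.B. Aleksandrov, V.V. Peller, \emph{Hankel and Toeplitz--Schur multipliers}, Math. Ann. {\bf 324} (2002), 277--327.

\bibitem{APPS} A.B. Aleksandrov, V.V. Peller, D. Potapov, F. Sukochev, \emph{Functions of normal operators under perturbations}, Adv. Math. {\bf 226} (2011), 5216--5251.

\bibitem{Araki} H. Araki, \emph{On an inequality of Lieb and Thirring}, Lett. Math. Phys. {\bf 19} (1990), 167--170.

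\bibitem{CH} M. Caspers, E. Huisman, \emph{Higher order perturbation estimates in quasi-Banach Schatten spaces through wavelets}, arXiv:2509.06558.

\bibitem{DL} R.A. DeVore, G.G. Lorentz, \emph{Constructive approximation}, Springer, 1993.

\bibitem{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. {\bf 123} (1986), 269--300.

\bibitem{LT} E.H. Lieb, W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{MS} E. McDonald, F. Sukochev, \emph{Lipschitz estimates in quasi-Banach Schatten ideals}, Math. Ann. {\bf 383} (2022), 571--619.

\bibitem{Peller87} V.V. Peller, \emph{For which $f$ does $A-B\in S_p$ imply that $f(A)-f(B)\in S_p$?}, Oper. Theory Adv. Appl. {\bf 24}, Birkh\"auser, 1987, 289--294.

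\bibitem{Peller90} V.V. Peller, \emph{Hankel operators in the perturbation theory of unbounded self-adjoint operators}, in: Analysis and partial differential equations, Lecture Notes in Pure and Appl. Math. {\bf 122}, Dekker, 1990, 529--544.

\bibitem{PellerBook} V.V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{Peller06} V.V. Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. {\bf 233} (2006), 515--544.

\bibitem{PSS} D. Potapov, A. Skripka, F. Sukochev, \emph{Spectral shift function of higher order}, Invent. Math. {\bf 193} (2013), 501--538.

\bibitem{PS} D. Potapov, F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. {\bf 207} (2011), 375--389.

\bibitem{ST} A. Skripka, A. Tomskova, \emph{Multilinear operator integrals}, Lecture Notes in Math. {\bf 2250}, Springer, 2019.

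\bibitem{Triebel} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
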